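# Marginal Maximum Likelihood with an Unknown Latent Distribution: Efficient Inference from Two Responses per Subject

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that a latent variable model can be estimated efficiently without knowing the latent distribution and without long tests. We consider binary responses driven by $K$ latent variables. Each of $n$ subjects answers a fixed number of items, drawn at random from a bank of $q$ items whose parameters fill a convex region. The bank size may range from a power of $\log n$ to $n^{1-c}$. We maximize the marginal likelihood jointly over the item parameters and a nonparametric latent distribution. Up to the unavoidable affine change of latent scale, the estimator is uniformly consistent and asymptotically normal. For each item it has the variance of an oracle that knows the latent distribution and all other items. Two responses per subject suffice for a general analytic link when the region contains zero loadings. Without zero loadings, three suffice for the probit link and, under a spread condition, for the logistic link. One response never suffices. The proof rests on differential equations that the response probabilities satisfy whatever the latent distribution is.

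*Keywords:* Marginal likelihood; incidental parameters; nonparametric maximum likelihood; item bank; asymptotic efficiency.

## 1 Introduction

Latent variable models explain the dependence among many responses by a few unobserved traits. For binary responses, the standard model is

$$
U\sim G,\qquad \mathbb P(X_j=1\mid U)=F(\beta_j+\gamma_j^\top U)\quad\text{independently for } j=1,\dots,q. \tag{1}
$$

Here $U\in\mathbb R^K$, the link $F$ is known, and $\theta_j=(\beta_j,\gamma_j^\top)^\top$ is the parameter of item $j$. Often the bank of items is large while each subject sees little of it:

1. In educational assessment, matrix sampling gives each student a short selection from a large pool.
2. In survey research, split questionnaires limit the burden on each respondent.
3. In recommender systems, a user rates few products, which leads to one-bit matrix completion (Davenport et al., 2014).

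Marginal maximum likelihood integrates $U$ out, so it needs $G$, which is rarely known. One response is to use a Gaussian working distribution. Cui and Xu (2026a) prove that the resulting estimator is asymptotically normal for general sub-Gaussian $G$, provided each subject answers many more than $\sqrt n$ items.

The other response is to estimate $G$ together with the items (Kiefer and Wolfowitz, 1956; Bock and Aitkin, 1981; Woods and Thissen, 2006; Cui et al., 2026). Here identification itself is in doubt (Haberman, 2005). Cui and Xu (2026b) show that it fails at almost every item parameter for every finite test. They bound the ambiguity by $C\exp\{-c(\log q)^2\}$ when all $q$ items are answered, and they note that the proposed estimators come without statistical guarantees.

Both analyses recover each subject's trait from a growing number of responses. So do joint likelihood methods (Chen et al., 2019), for which Huang and Gu (2026) allow missing data but need at least polylogarithmically many responses per subject. Bias corrections for nonlinear panels likewise improve as the number of measurements per unit grows (Bonhomme et al., 2024; Beyhum et al., 2026). With boundedly many responses, the positive results we know use special structure. Examples are equal loadings (Andersen, 1970; Yang and Ma, 2024), finitely many latent classes (Allman et al., 2009), and linearity (Cao et al., 2023; Zhang et al., 2026). The estimating equations of Ma and Genton (2010) presuppose identification.

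The general problem has two main difficulties. First, posterior distributions do not concentrate, so Laplace approximations are unavailable. Second, $G$ is infinite-dimensional and ill determined. A change in $G$ might therefore conceal a nonlinear distortion of the whole bank, and no analysis of one item at a time would detect it.

### 1.1 Our Contributions

We show that a varied bank can take the place of a long test.

We first prove that the joint probabilities of pairs of responses, or of triples under the alternative conditions, determine the items and the latent distribution in the limit of a dense bank. For the items this identification is stable, with only a logarithmic loss. The main tool is a system of differential equations of the form introduced by John (1938) for the X-ray transform.

We then analyze the global maximizer of the marginal likelihood over the items and the latent distribution. It has a linear expansion that holds uniformly over items. The expansion gives asymptotic normality with the oracle variance, and standard errors that need one $(K+1)\times(K+1)$ matrix per item. The number of responses per subject thus falls from more than $\sqrt n$ to two or three. To our knowledge, this is the first distribution theory for joint estimation of free loadings and a nonparametric latent distribution in (1).

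Several ingredients have precedents. Reading latent moments from derivatives at a zero index follows Fox et al. (2012), and Allen and Rehbeck (2020) use symmetry of cross derivatives for identification. In those papers the index vectors are observed covariates, whereas here they are the unknowns. Our global argument for three responses is a form of the operator method of Hu and Schennach (2008). The logistic identity we use underlies conditional likelihood (Andersen, 1970), and our entropy bound follows the approach of Ghosal and van der Vaart (2001).

Section 2 defines the estimator, Section 3 states the results, Section 4 outlines the proofs, and Section 5 discusses limitations. The Supplementary Material gives complete proofs.

**Notation.** Let $d=K+1$ and $z=(1,u^\top)^\top$, with coordinates indexed by $0,\dots,K$. A generic item is $t=(\beta,\gamma^\top)^\top$, and $F_t(u)=F(t^\top z)$. We write $|\cdot|$ for the Euclidean norm and $\|\delta\|^2=q^{-1}\sum_j|\delta_j|^2$. Constants $c,C$ do not depend on $n$ or $q$. The symbol $\Lambda$ denotes $C(\log n)^{C'}$, where $C'$ depends only on $K$ and the number of responses per subject. All three may change from line to line.

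## 2 Marginal Maximum Likelihood Estimation

Fix $m\ge2$. Subject $i$ receives a uniformly random tuple $J_i$ of $m$ distinct items, independent of $U_i$, and gives responses $X_i\in\{0,1\}^m$. Subjects are independent. Each item is answered $N=nm/q$ times on average. Define

$$
\pi_G(x;t_1,\dots,t_m)=\int\prod_{l=1}^mF_{t_l}^{x_l}(1-F_{t_l})^{1-x_l}\,dG ,
$$

and write $\pi_G(t_1,\dots,t_m)$ for the vector of these probabilities. The true parameters are $(\theta^*,G^*)$, and $\pi^*=\pi_{G^*}$.

Let $\Theta=\{t:|t|\le R\}$. Let $\mathcal G$ consist of all distributions with mean zero, identity covariance and $\int e^{|u|/M}dG\le2$. The constants $R$ and $M$ are arbitrary. We study any maximizer

$$
(\hat\theta,\hat G)\in\operatorname*{argmax}_{\Theta^q\times\mathcal G}\ \ell(\theta,G),\qquad \ell(\theta,G)=\sum_{i=1}^n\log\pi_G(X_i;\theta_{J_i}). \tag{2}
$$

A maximizer exists by compactness.

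**Assumption 1.** $G^*\in\mathcal G$ is fixed, and no nonzero polynomial of degree at most two vanishes $G^*$-almost surely.

**Assumption 2.** $F:\mathbb R\to(0,1)$ satisfies $F'>0$ and extends to a bounded holomorphic function on a strip around the real axis.

Neither a density for $G^*$ nor concavity of the log-likelihood is required. For $K=1$, three support points are enough. The logistic and probit links satisfy Assumption 2.

**Assumption 3.** The items $\theta_j^*$ lie in a fixed compact convex set $\Omega\subset\operatorname{int}\Theta$ with nonempty interior. There is a fixed probability measure $\mu$ on $\Omega$, with density bounded above and away from zero, and a partition $\Omega_1,\dots,\Omega_q$ of $\Omega$ such that $\mu(\Omega_j)=1/q$ and $|t-\theta_j^*|\le h$ on $\Omega_j$. In addition, one of the following holds:

- (a) $\operatorname{int}\Omega$ contains a point with $\gamma=0$;
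- (b) $m\ge3$ and $F$ is the probit link;
- (c) $m\ge3$, $F$ is logistic, and $\operatorname{int}\Omega$ contains three points whose loadings satisfy $\gamma^{(1)}+\gamma^{(2)}=\gamma^{(3)}$.

**Assumption 4.** $h\le(\log n)^{-A}$ and $q\le n^{1-c_0}$, where $c_0>0$ and $A$ is a sufficiently large constant depending only on $K$ and $m$.

If the items are drawn independently from $\mu$, such a partition exists with $h\le q^{-1/(2d)}$ with probability tending to one (García Trillos and Slepčev, 2015). The first part of Assumption 4 then only asks that $q$ exceed a power of $\log n$. For $K=1$ and positive loadings, (c) says that the largest loading exceeds twice the smallest.

**Alignment.** Let $\mathcal T$ be the group of invertible maps $t\mapsto t+B\gamma$ with $B\in\mathbb R^{d\times K}$. For $T\in\mathcal T$, let $TG$ be the image of $G$ under $z\mapsto T^{-\top}z$. The pairs $(\theta,G)$ and $(T\theta,TG)$ give the same likelihood.

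Fix bounded nonrandom weights $w_j\in\mathbb R^K$ such that $q^{-1}\sum_jw_j\gamma_j^{*\top}$ has smallest singular value at least $c$. We call a pair *aligned* after applying the $T$ for which

$$
\sum_jw_j(T\theta_j)^\top=\sum_jw_j\theta_j^{*\top}. \tag{3}
$$

The choice $w_j=\gamma_j^*$ is always allowed and is the normalization used in the proofs of Cui and Xu (2026a). If the latent scale is defined by prescribing $\sum_jw_j\theta_j^\top$, alignment is computable from the data, and our results transfer by a nonrandom linear map. An example for $K=1$ is the convention that the mean intercept is zero and the mean loading is one.

Two preliminary results describe the limit in which the bank is all of $\Omega$.

**Lemma 1 (Global identification).** *Suppose Assumptions 1–3 hold. Let $G\in\mathcal G$, and let $\mathcal S\subset\Omega\times\Theta$ project onto $\Omega$. Suppose $\pi_G(s_1,\dots,s_m)=\pi^*(t_1,\dots,t_m)$ whenever all $(t_l,s_l)\in\mathcal S$. Then there is an orthogonal $T\in\mathcal T$ such that $s=Tt$ on $\mathcal S$ and $G=TG^*$.*

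For $\delta:\Omega\to\mathbb R^d$, define $\mathcal D\delta(t_1,\dots,t_m)=\sum_l\partial_{t_l}\pi^*(t_1,\dots,t_m)\,\delta(t_l)$. This is the first-order effect of moving each item $t$ by $\delta(t)$.

**Lemma 2 (Local geometry).** *Under Assumptions 1–3, there is a constant $C$ such that, for every smooth $\delta$ and every signed measure $\nu$ with finite moments of all orders,*

$$
\min_B\|\delta-B\gamma\|_{C^2(\Omega)}\le C\,\|\mathcal D\delta+\pi_\nu\|_{C^5(\Omega^m)} .
$$

Thus a change in the latent distribution can conceal only an affine change of latent scale.

## 3 Main Results

### 3.1 Identification of Model Parameters

Let $J$ be a random tuple of items, and put

$$
\Delta_j^2=\mathbb E\{|\pi_G(\theta_J)-\pi^*(\theta_J^*)|^2\mid j\in J\},\qquad \Delta^2=q^{-1}\sum_j\Delta_j^2 .
$$

**Theorem 1 (Stable identification).** *Under Assumptions 1–3, there are constants $\alpha$ and $L_0$, with $\alpha$ depending only on $K$ and $m$, for which the following holds. If $L\ge L_0$ and $(\theta,G)\in\Theta^q\times\mathcal G$ satisfies $h+\Delta\le L^{-2\alpha}$, then the pair can be aligned, and after alignment*

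$$
\|\theta-\theta^*\|+\|\pi_G-\pi^*\|_{C^2(\Omega^m)}\le L^\alpha\Delta+e^{-L},
\qquad
|\theta_j-\theta_j^*|\le C(\Delta_j+L^\alpha\Delta+e^{-L}).
$$

*Moreover, the aligned $G$ converges weakly to $G^*$ as $h+\Delta\to0$, uniformly over such pairs.*

For independently drawn items, taking $\Delta=0$ bounds the identification ambiguity by $C\exp(-q^c)$. This is smaller than the bound of Cui and Xu (2026b), and it uses only two-way or three-way margins. Their bound needs no dense bank and also controls the standardized scale, so neither result contains the other.

One response cannot suffice, because for $m=1$ the law of the data depends on $\theta_j$ only through the scalar $\int F_{\theta_j}dG$. Some variety in the bank is also necessary.

**Proposition 1.** *Let $K=1$, let $F$ be logistic, let $M\ge4$, and let $G^*$ be uniform on $[-\sqrt3,\sqrt3]$. Suppose half the items equal $(0,1)$ and half equal $(0,\sqrt2)$. For every fixed $m$ and every $\lambda$ close enough to $\sqrt2$, replacing $\sqrt2$ by $\lambda$ and $G^*$ by a suitable $G\in\mathcal G$ leaves the law of the data unchanged for all $n$ and $q$.*

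The ratio of the two loadings is invariant under $\mathcal T$, so in this example it cannot be estimated consistently.

### 3.2 Estimation and Inference for Model Parameters

From now on, $(\hat\theta,\hat G)$ denotes the aligned estimator. For $j\in J_i$, let $s_{ij}$ be the gradient of $\log\pi^*(X_i;\theta_{J_i})$ with respect to $\theta_j$ at $\theta^*$. Put

$$
S_j=\sum_{i:\,j\in J_i}s_{ij},\qquad \mathcal I_j=\mathbb E(s_{ij}s_{ij}^\top\mid j\in J_i).
$$

The eigenvalues of $\mathcal I_j$ are bounded above and away from zero (Lemma A2).

**Theorem 2 (Consistency).** *Under Assumptions 1–4,*

$$
\|\hat\theta-\theta^*\|=O_p(N^{-1/2}),\qquad \max_j|\hat\theta_j-\theta_j^*|=O_p\big(\sqrt{\log q/N}\big).
$$

**Theorem 3 (Asymptotic distribution).** *Under Assumptions 1–4, with probability tending to one,*

$$
\max_j\big|\hat\theta_j-\theta_j^*-(N\mathcal I_j)^{-1}S_j\big|\le\Lambda N^{-1/2}(N\wedge q)^{-1/4}=o(N^{-1/2}). \tag{4}
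$$

*Consequently, for every sequence of items $j=j_n$,*

$$
(N\mathcal I_j)^{1/2}(\hat\theta_j-\theta_j^*)\overset d\to\mathcal N(0,I_d).
$$

*The limit is unchanged if $N\mathcal I_j$ is replaced by $\sum_{i:\,j\in J_i}\hat s_{ij}\hat s_{ij}^\top$, where $\hat s_{ij}$ is the score evaluated at $(\hat\theta,\hat G)$.*

The matrix $N\mathcal I_j$ is the Fisher information for $\theta_j$ when $G^*$ and all other items are known. Estimating those quantities therefore costs nothing to first order, although no subject's trait can be estimated consistently.

Theorem 1 also applies to complete data.

**Corollary 1 (Complete data).** *Suppose every subject answers all $q\le n^C$ items, Assumptions 1–3 hold for some fixed $m$, and $h\le(\log n)^{-A}$. Let $\hat P_J$ be the empirical law of the responses to an $m$-tuple $J$. Let $(\check\theta,\check G)$ minimize $\max_J|\pi_G(\theta_J)-\hat P_J|$ over $\Theta^q\times\mathcal G$. After alignment, $\max_j|\check\theta_j-\theta_j^*|\le\Lambda n^{-1/2}$ with probability tending to one.*

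By comparison, the consistency rate of Cui and Xu (2026a), for a different estimator and without a dense bank, contains an additional term of order $q^{-1/2}$.

### 3.3 Latent Variable Recovery

With $m$ fixed, the natural target for a subject is the true posterior $\Pi_i^*$ of $U_i$ given $(J_i,X_i)$. Let $\hat\Pi_i$ be the posterior computed from $(\hat\theta,\hat G)$.

**Corollary 2 (Posterior recovery).** *Under Assumptions 1–4, $\hat G$ converges weakly to $G^*$ in probability. For every continuous $f$ of polynomial growth,*

$$
\max_{i\le n}\Big|\int f\,d\hat\Pi_i-\int f\,d\Pi_i^*\Big|\overset p\to0 .
$$

## 4 Overview of Proof Techniques

### 4.1 Eliminating the Latent Distribution

For every measure $\nu$, the function $\kappa(s,t)=\int F_sF_t\,d\nu$ satisfies

$$
\partial_{s_a}\partial_{t_b}\kappa=\partial_{s_b}\partial_{t_a}\kappa,\qquad 0\le a,b\le K, \tag{5}
$$

because both sides equal $\int z_az_bF'(s^\top z)F'(t^\top z)\,d\nu$. A nonlinear relabelling of the items destroys this symmetry, and no change of $\nu$ can restore it. We use (5) and its variants to show that a concealed distortion must be affine. Conditions (a)–(c) then exclude the affine distortions that are not changes of latent scale.

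### 4.2 Consistency

Response probabilities are approximated to any polynomial accuracy in $n$ by polynomials in the item parameters of degree $O(\log^2n)$. Hence a bank with polylogarithmically small gaps behaves like a continuum, and $G$ contributes only polylogarithmic entropy. A likelihood bound then controls $\Delta$, and Theorem 1 controls the average error. The graph of items answered together has a spectral gap, which turns the average bound into a uniform one.

### 4.3 Asymptotic Normality

We never differentiate the likelihood in $G$. Instead we compare its maximum with its value at the oracle one-step estimator. The comparison shows that their difference is $o_p(N^{-1/2})$ on average. The score equation of each item and the spectral gap then give (4).

## 5 Discussion

For a varied bank, the incidental parameter problem in (1) can be removed by increasing the number of distinct items while keeping each test short.

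The results have limits. The number $m$ is fixed and assignment is uniform, so the efficiency theorem does not cover complete or adaptive designs. The bank must be full-dimensional, which excludes exact simple structure. The constant $A$ is not optimized, and we report no numerical study. We analyze a global maximizer and give no algorithmic guarantee. We obtain no rate for $G^*$ or for the standardized latent scale. Whether two responses suffice when all loadings stay away from zero remains open.

---

# Supplementary Material

## A Notation and Approximation of the Response Probabilities

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(G^*)$, and $F_t'=F'(t^\top z)$. On $\Omega^m$, let $\|\cdot\|_2$ be the norm of $L^2(\mu^m)$. Norms $C^k$ are taken over $\Omega$ or $\Omega^m$ unless another domain is shown. Comparing volumes gives $q^{-1/2}\le q^{-1/d}\le Ch$.

To accommodate alignment, put

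$$
\bar\Theta=\{|t|\le2R\},\qquad \bar{\mathcal G}=\Big\{G:\int e^{|u|/(2M)}dG\le2\Big\}.
$$

Both $\mathcal G$ and $\bar{\mathcal G}$ are weakly compact, and integrals of continuous functions of polynomial growth are continuous on them. Every derivative of $F$ is bounded on $\mathbb R$. Hence, uniformly over $\bar{\mathcal G}$, the entries of $\pi_G$ are bounded away from zero on $\bar\Theta^m$ and have bounded derivatives of every order. The map $G\mapsto\pi_G$ is continuous into $C^k(\bar\Theta^m)$. We write $\psi=\pi_G-\pi^*$.

We use two standard inequalities on the convex body $\Omega^m$. Markov's inequality (Wilhelmsen, 1974) states that $\|\nabla P\|_\infty\le CD^2\|P\|_\infty$ for polynomials of degree $D$. Applied near a maximum of $|P|$, it also gives $\|P\|_\infty\le CD^{dm}\|P\|_2$. The Gagliardo–Nirenberg inequality gives a $k$, depending only on $dm$, such that

$$
\|f\|_{C^5}\le C\|f\|_2^{3/4}\|f\|_{C^k}^{1/4}. \tag{A.1}
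$$

**Lemma A1.**

*(i) For each $k$ there is $\alpha_k$, depending only on $k,K,m$, such that $\|\psi\|_{C^k}\le CL^{\alpha_k}\|\psi\|_2+e^{-L}$ for all $L\ge1$ and $G\in\bar{\mathcal G}$.*

*(ii) The set $\{\pi_G:G\in\bar{\mathcal G}\}$ has an $n^{-2}$-net in the supremum norm on $\bar\Theta^m$ with log-cardinality at most $\Lambda$.*

*Proof.* Let $L'$ be a large constant multiple of $L$. Restricting the integral to $|u|\le L'$ changes $\pi_G$ by at most $Ce^{-cL'}$ in $C^k(\bar\Theta^m)$. On this range, $t^\top z$ lies in an interval of length $CL'$.

The function $F$ is bounded on a Bernstein ellipse of this interval with parameter $1+c/L'$. By Bernstein's approximation theorem and Cauchy's estimates, a polynomial of degree $CL'^2$ approximates $F$ and its first $k$ derivatives there within $Ce^{-L'}$. Thus $\pi_G$ is within $Ce^{-cL'}$, in $C^k(\bar\Theta^m)$, of a polynomial of degree $CL'^2$.

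Markov's inequality now gives (i). For (ii), take $L=3\log n$. The approximating polynomials form a bounded set in a space of dimension at most $\Lambda$. ∎

**Lemma A2.** *Let $G\in\mathcal G$.*

*(i) If $S\subset\mathbb R^d$ has positive Lebesgue measure, then $\{F_t:t\in S\}$ spans a dense subspace of $L^2(G)$.*

*(ii) $\|F_s-F_t\|_{L^2(G)}\asymp|s-t|$ on $\bar\Theta$.*

*(iii) For small $h$ and all $s,s'\in\bar\Theta$,*

$$
\mathbb E\,|\pi^*(s,t_2,\dots,t_m)-\pi^*(s',t_2,\dots,t_m)|^2\ge c|s-s'|^2 .
$$

*Here $t_2,\dots,t_m$ are either independent draws from $\mu$ or the other items in a random tuple containing a given item $j$. In particular, $\mathcal I_j\succeq cI_d$.*

*Proof.* (i) Let $f$ be orthogonal to these functions. The measure $f\,dG$ has an exponential moment, so its Fourier transform $\varphi$ is real analytic. By Fubini's theorem and analyticity in $\beta$, there is a set of $\gamma$ of positive measure for which $\int F(\beta+\gamma^\top u)f\,dG=0$ for all real $\beta$.

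Differentiate in $\beta$ and take Fourier transforms. The transform of $F'$ is nonzero near the origin, so $\varphi(\xi\gamma)=0$ for small $\xi$, and hence for all real $\xi$. Thus $\varphi$ vanishes on a set of positive measure, and $f=0$.

(ii) This follows from $\int zz^\top dG=I_d$ and the fact that $F'$ is bounded above, and bounded below on compact sets.

(iii) Write $F_s-F_{s'}=|s-s'|g$, where $g=v^\top z\int_0^1F'_{s'+r(s-s')}dr$ and $|v|=1$. These functions $g$ lie in a compact subset of $L^2(G^*)\setminus\{0\}$. By (i), $\int\langle g,F_t\rangle^2d\mu(t)\ge c$. Replacing $\mu$ by the uniform law on the items other than $j$ changes this integral by $O(h)$.

Finally, $\langle F_s,F_{t_2}\rangle$ is a sum of entries of $\pi^*(s,t_2,\dots,t_m)$, which proves the inequality. Letting $s'\to s$ gives the bound on $\mathcal I_j$. ∎

We will often use the following consequence of (i). If $g$ is a fixed positive bounded function and $f$ ranges over a fixed finite-dimensional subspace of $L^2(G^*)$, then

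$$
\|f\|_{L^2(G^*)}\le C\sup_{t\in\Omega}|\langle gf,F_t\rangle|. \tag{A.2}
$$

In case (a), we also fix distinct $\beta_1,\beta_2$ with $(\beta_i,0)\in\operatorname{int}\Omega$ and $F''(\beta_i)F'''(\beta_i)\ne0$, such that

$$
\chi(\beta_1)\ne\chi(\beta_2),\qquad \chi=\frac{(F'')^2}{F'F'''}. \tag{A.3}
$$

This is possible by analyticity. If $\chi$ were constant, then $\log F'$ or a nonzero power of $F'$ would be affine on $\mathbb R$. That is impossible for a positive integrable function.

## B Proof of Lemmas in the Main Text

### B.1 Proof of Lemma 1

Write $\langle\cdot,\cdot\rangle_G$ for the inner product of $L^2(G)$. The one-way and two-way margins show that $V1=1$ and $VF_t=F_s$, for $(t,s)\in\mathcal S$, define a linear isometry. By Lemma A2(i) it extends to $V:L^2(G^*)\to L^2(G)$. By Lemma A2(ii), $s=\tau(t)$ for a bi-Lipschitz map $\tau$.

**The case $m\ge3$.** The set $\tau(\Omega)$ has positive measure, so $V$ is onto. The three-way margins and density give

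$$
\langle F_{\tau(t)}Vf,Vg\rangle_G=\langle F_tf,g\rangle\qquad\text{for all } f,g\in L^2(G^*).
$$

Hence $V(F_tf)=F_{\tau(t)}Vf$. All mixed moments of the bounded variables $F_t$ under $G^*$ therefore equal those of $F_{\tau(t)}$ under $G$.

Let $Z$ and $Z'$ denote $z$ under $G^*$ and $G$. Since $F$ is injective, the processes $(t^\top Z)_{t\in\Omega}$ and $(\tau(t)^\top Z')_{t\in\Omega}$ have the same finite-dimensional laws. Let $T$ be the linear map that agrees with $\tau$ on a basis contained in $\Omega$. Linear relations among the $t^\top Z$ carry over, and $\mathbb EZ'Z'^\top=I_d$. So $\tau=T$ on $\Omega$, and $T^\top Z'$ has the law of $Z$.

Second moments show that $T$ is orthogonal. The first coordinates of $Z$ and $Z'$ both equal one, so $T$ fixes the first basis vector. Thus $T\in\mathcal T$ and $G=TG^*$.

**Case (a).** The map $s\mapsto F_s\in L^2(G)$ is smooth with injective derivative, and $t\mapsto VF_t$ is smooth. By the inverse function theorem, $\tau$ is smooth in $\operatorname{int}\Omega$. Since $V1=1$, we have $\tau(\beta,0)=(\beta,0)$.

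Fix $\gamma\ne0$ and put $y=\gamma^\top u$. We compare Taylor coefficients in $\epsilon$ in the identity

$$
VF(\beta+\epsilon y)=F\{\tau(\beta,\epsilon\gamma)^\top z\}. \tag{B.1}
$$

The first-order terms show that $Vy$ is affine in $u$. The coordinates of $z$ are orthonormal in both spaces, so $V$ acts on linear functions by an orthogonal matrix. After rotating $(\tau,G)$, we may assume that $V$ fixes all affine functions.

We now show by induction that $V$ fixes every polynomial. Suppose it fixes those of degree less than $k$, where $k\ge2$. Then (B.1) and Lemma A2(ii) give

$$
\tau(\beta,\epsilon\gamma)=(\beta,\epsilon\gamma)+\epsilon^k\tau_k(\beta)+\epsilon^{k+1}\tau_{k+1}(\beta)+\cdots .
$$

Put $r_k=(Vy^k-y^k)/k!$. The terms of order $k$ give $F^{(k)}(\beta)r_k=F'(\beta)z^\top\tau_k(\beta)$. Since $F^{(k)}$ does not vanish on an interval, $r_k$ is affine.

Let $f$ be affine if $k\ge3$, and let $f=1$ if $k=2$. Both $y^{k-1}$ and $yf$ have degree less than $k$, so

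$$
\langle Vy^k,f\rangle_G=\langle y^{k-1},yf\rangle=\langle y^{k-1},yf\rangle_G=\langle y^k,f\rangle_G .
$$

For $k\ge3$ this proves $r_k=0$. For $k=2$ it proves $\langle r_2,1\rangle_G=0$, and it remains to show that $r_2$ is constant.

For $k=2$, the third-order terms of (B.1) give

$$
r_3=\chi(\beta_i)\,yr_2+\text{an affine function},\qquad i=1,2.
$$

By (A.3), $yr_2$ agrees $G$-almost surely with an affine function. Let $p$ be their difference, a polynomial of degree at most two that vanishes $G$-almost surely. Because $r_2$ is affine for every $\gamma$, the function $Vp-p$ is affine. So $Vp$ is affine, and $p$ agrees $G^*$-almost surely with an affine function. Assumption 1 forces the quadratic part of $p$ to vanish. Hence $r_2$ is constant, and therefore zero.

Powers of linear forms span all polynomials, so the induction is complete. It follows that $G$ and $G^*$ have the same moments. Exponential moments imply that $G=G^*$ and that polynomials are dense in $L^2(G^*)$. Thus $V$ is the identity, and $\tau(t)=t$. ∎

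### B.2 Proof of Lemma 2

Let $\rho=\mathcal D\delta+\pi_\nu$. We write $f\approx g$ when the difference is at most $C\|\rho\|_{C^5}$. Polynomials in $u$ are compared in $L^2(G^*)$. For degree at most two, this is equivalent to comparing coefficients, by Assumption 1.

Put $\dot F_t=F_t'\,z^\top\delta(t)$ and $\nu(f)=\int f\,d\nu$. Summing entries of $\rho$ gives

$$
\rho_1(s)=\langle\dot F_s,1\rangle+\nu(F_s),\qquad
\rho_2(s,t)=\langle\dot F_s,F_t\rangle+\langle F_s,\dot F_t\rangle+\nu(F_sF_t),
$$

and the analogous $\rho_3$ when $m\ge3$.

We may subtract any $B\gamma$ from $\delta$ without changing $\rho$, by adding to $\nu$ the functional $f\mapsto\int(B^\top z)^\top\nabla_uf\,dG^*$. We allow such $\nu$ below. The argument uses only linearity of $\nu$ and differentiation under $\nu$.

Define the quadratic polynomials

$$
Q_{ab}(t)=z_b\,z^\top\partial_a\delta(t)-z_a\,z^\top\partial_b\delta(t).
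$$

Steps 1 and 2 show that the coefficients of $\nabla_tQ_{ab}(t)$ are $\approx0$ uniformly on $\Omega$.

**Step 1: three responses.** Apply the operator in (5) to $\rho_3(s,t,t')$. The term containing $\nu$ cancels, and so does the term containing $\dot F_{t'}$. We obtain

$$
(\partial_{s_a}\partial_{t_b}-\partial_{s_b}\partial_{t_a})\rho_3=\big\langle F_s'F_t'\{Q_{ab}(s)-Q_{ab}(t)\},F_{t'}\big\rangle .
$$

Fix $t$. The map sending a quadratic $Q$ to the function $t'\mapsto\langle F_s'F_t'Q,F_{t'}\rangle$ in $L^2(\mu)$ is injective by Lemma A2(i). It is smooth in $s$, so it has a smooth left inverse. Hence $Q_{ab}(\cdot)-Q_{ab}(t)\approx0$ in $C^1$.

**Step 2: two responses, case (a).** For a homogeneous polynomial $p$ of degree $k\le3$, put

$$
r_i(p)=\frac{p(\partial_\gamma)\dot F_t\big|_{t=(\beta_i,0)}}{F^{(k)}(\beta_i)},\qquad i=1,2.
$$

This is a polynomial in $u$ of degree at most four. At $t=(\beta_i,0)$ we have $p(\partial_\gamma)F_t=F^{(k)}(\beta_i)p(u)$. Differentiating $\rho_2$ therefore gives

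$$
\langle\dot F_s,p\rangle+\nu(F_sp)+\langle F_s,r_i(p)\rangle\approx0\quad\text{in }C^2\text{ as a function of }s. \tag{B.2}
$$

Subtracting the two cases and using (A.2) yields $r_1(p)\approx r_2(p)$. Comparing the case $p=1$ with $\rho_1$ yields $r_i(1)\approx0$. That is,

$$
\delta(\beta_1,0)\approx0,\qquad\delta(\beta_2,0)\approx0. \tag{B.3}
$$

Subtract $B\gamma$ with $B=\partial_\gamma\delta(\beta_1,0)$. Let $y=\gamma^\top u$ with $|\gamma|=1$. Then $r_1(y)\approx0$, so $r_2(y)\approx0$, and the first derivatives of $\delta$ in $\gamma$ are $\approx0$ at both points.

Leibniz's rule now shows that $r_i(y^2)\approx f_i$ for an affine function $f_i$, and that

$$
r_i(y^3)\approx3\chi(\beta_i)\,yf_i+\text{an affine function}.
$$

Since $f_1\approx f_2$ and $r_1(y^3)\approx r_2(y^3)$, (A.3) shows that the quadratic part of $yf_1$ is $\approx0$. Write $r=r_1$. We conclude that $r(y^2)$ is approximately constant and $r(y^3)$ is approximately affine.

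Next, differentiate (B.2) in $s$ at $(\beta_1,0)$. For homogeneous $p'$ of degree at most two,

$$
\langle r(p'),p\rangle+\langle p',r(p)\rangle+\nu(pp')\approx0 .
$$

The choices $(p,p')=(y,y)$ and $(y^2,1)$ give $\langle1,r(y^2)\rangle\approx0$. So $r\approx0$ on quadratic forms. The choices $(y^2,yz_a)$ and $(y^3,z_a)$ then give $\langle z_a,r(y^3)\rangle\approx0$ for all $a$. So $r\approx0$ on cubic forms as well.

Consequently, $g_p(s)=\langle\dot F_s,p\rangle+\nu(F_sp)$ is $\approx0$ in $C^2$ for every fixed polynomial $p$ of degree at most three. For $p$ of degree at most two, $\nu$ cancels in

$$
\partial_ag_{z_bp}-\partial_bg_{z_ap}=\langle F_s'Q_{ab}(s),p\rangle .
$$

On these polynomials the Gram matrix with weight $F_s'$ is invertible and smooth in $s$. Hence $Q_{ab}\approx0$ in $C^1$.

**Step 3: $\delta$ is approximately affine.** For $a\ne b$, the coefficients of $z_b^2$ and $z_az_b$ in $Q_{ab}$ are $\partial_a\delta_b$ and $\partial_a\delta_a-\partial_b\delta_b$. Their gradients are $\approx0$. Also,

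$$
\partial_b^2\delta_b=\partial_b(\partial_b\delta_b-\partial_a\delta_a)+\partial_a(\partial_b\delta_a).
$$

So all second derivatives of $\delta$ are $\approx0$. After subtracting a further $B\gamma$, we have $\delta\approx v+\beta v'$ in $C^2$ for some $v,v'\in\mathbb R^d$. Replacing $\delta$ by this function leaves $\rho\approx0$ in $C^2$. It remains to show $v\approx0$ and $v'\approx0$.

**Step 4: the remaining directions.** In case (a), this follows from (B.3).

In case (b), the operator $\mathsf L=\partial_\beta^2+s^\top\nabla_s$ annihilates $F_s$. Direct differentiation gives

$$
\mathsf L\dot F_s=-F_s'\{2(s^\top z)z^\top v'+z^\top v\}.
$$

Apply $\mathsf L$ to $\rho_2(s,t)$ and use (A.2). The expression in braces is $\approx0$ for each fixed $s$. Two values of $s$ that differ only in the intercept give $v'\approx0$, and then $v\approx0$.

In case (c), use the three-response margin of $\rho$. Write $t_l=(\beta^{(l)},\gamma^{(l)})$, and let $p_x(u)$ be the conditional probability of the pattern $x$. Suppose $\sum_l(x_l-x_l')\gamma^{(l)}=0$, and put $\sigma=\sum_l(x_l-x_l')\beta^{(l)}$. Then $p_x=e^\sigma p_{x'}$. Since $\partial_{t_l}p_x=p_x(x_l-F_{t_l})z$, we get

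$$
\rho(x)-e^\sigma\rho(x')=\Big\langle p_x,\ z^\top\sum_l(x_l-x_l')\delta(t_l)\Big\rangle .
$$

First take $x=(1,0,1)$ and $x'=(0,1,1)$, with $t_1,t_2$ differing only in the intercept and $t_3$ free. Then (A.2) gives $v'\approx0$.

Next take $x=(1,1,0)$ and $x'=(0,0,1)$. This gives

$$
\langle F_{t_1}F_{t_2}(1-F_{t_3}),z^\top v\rangle\approx0\quad\text{whenever }\gamma^{(1)}+\gamma^{(2)}=\gamma^{(3)} .
$$

It suffices to check that this linear map of $v$ is injective. Suppose it vanishes identically, and let $t_3$ range over a small ball. By analyticity in the intercepts, we may send $\beta^{(1)}$ and $\beta^{(2)}$ to $+\infty$. This gives $\langle F_{-t_3},z^\top v\rangle=0$ on the ball, so $v=0$ by Lemma A2(i). ∎

## C Proof of Main Results

### C.1 A Linear Stability Bound

Identify $\delta\in(\mathbb R^d)^q$ with the function equal to $\delta_j$ on $\Omega_j$, and likewise for $w$. For $G\in\bar{\mathcal G}$ and a tuple $J=(j_1,\dots,j_m)$, define

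$$
\rho_J=\sum_l\partial_{t_l}\pi^*(\theta_J^*)\delta_{j_l}+\psi(\theta_J^*),
$$

$$
\varsigma=(\mathbb E|\rho_J|^2)^{1/2}+\Big|q^{-1}\sum_jw_j\delta_j^\top\Big|,\qquad
\omega_k=\|\delta\|+\|\psi\|_{C^k}.
$$

**Lemma C1.** *There are $k$ and $\alpha$, depending only on $K$ and $m$, such that for small $h$,*

$$
\omega_2\le C(\varsigma+h\omega_2)^{3/4}\omega_k^{1/4}. \tag{C.1}
$$

*For large $L$ with $h\le L^{-2\alpha}$,*

$$
\omega_2\le\max\{CL^{\alpha-1}\varsigma,\ e^{-L}\}. \tag{C.2}
$$

*Proof.* Let $\rho=\mathcal D\delta+\psi$ on $\Omega^m$, and let $\epsilon=\varsigma+h\omega_2$. Replacing each argument by its item changes $\rho$ by at most $Ch\omega_2$ in $L^2$. Tuples with a repeated item contribute at most $Cq^{-1/2}\omega_2$. Hence $\|\rho\|_2\le C\epsilon$.

We first smooth $\delta$. Let $\dot\pi=\partial_{t_1}\pi^*$ and $\Sigma(t_1)=\int\dot\pi^\top\dot\pi\,d\mu^{m-1}$, where the integral is over $t_2,\dots,t_m$. This matrix is smooth and, by Lemma A2(iii), uniformly positive definite. Put

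$$
\bar\delta(t_1)=\delta(t_1)-\Sigma(t_1)^{-1}\int\dot\pi^\top\rho\,d\mu^{m-1}.
$$

Then $\|\bar\delta-\delta\|_2\le C\epsilon$. The term $\delta(t_1)$ cancels on the right side, so $\bar\delta$ is smooth and $\|\bar\delta\|_{C^k}\le C\omega_k$.

Thus $\bar\rho=\mathcal D\bar\delta+\psi$ satisfies $\|\bar\rho\|_2\le C\epsilon$ and $\|\bar\rho\|_{C^k}\le C\omega_k$. Put $\epsilon'=\epsilon^{3/4}\omega_k^{1/4}$, and note that $\epsilon\le C\epsilon'$. By (A.1) and Lemma 2, there is $B$ with

$$
\|\bar\rho\|_{C^5}+\|\bar\delta-B\gamma\|_{C^2}\le C\epsilon' .
$$

Integrate $\delta-B\gamma$ against $w$. Since $\int w\gamma^\top d\mu=q^{-1}\sum_jw_j\gamma_j^{*\top}+O(h)$ has a bounded inverse, we get $|B|\le C\epsilon'$. This bounds $\|\delta\|$ and $\|\bar\delta\|_{C^2}$, and hence also $\psi=\bar\rho-\mathcal D\bar\delta$ in $C^2$. This proves (C.1).

If $\omega_2\ge e^{-L}$, Lemma A1(i) gives $\omega_k\le CL^{\alpha_k}\omega_2$. With $\alpha=1+\alpha_k/3$, (C.1) becomes $\omega_2\le CL^{\alpha-1}(\varsigma+h\omega_2)$. Absorbing the last term proves (C.2). ∎

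### C.2 Proof of Theorem 1

**Step 1: localization.** Consider any sequence with $h+\Delta\to0$. Along a subsequence, $G$ converges weakly to some $G'\in\mathcal G$, and the law of $(t,\theta(t))$ under $\mu$ converges weakly. The support $\mathcal S$ of the limit projects onto $\Omega$.

By continuity, $\mathcal S$ and $G'$ satisfy the hypothesis of Lemma 1. So there is an orthogonal $T_0\in\mathcal T$ with $\|T_0^{-1}\theta-\theta^*\|\to0$ and $T_0^{-1}G\to G^*$. The linear equations (3) then have the unique solution $T=\{I+o(1)\}T_0^{-1}$.

Every sequence has such a subsequence, so the following conclusions hold uniformly as $h+\Delta\to0$. The aligning matrix approaches the orthogonal group. The aligned pair lies in $\bar\Theta^q\times\bar{\mathcal G}$. With $\delta=\theta-\theta^*$,

$$
\|\delta\|\to0,\qquad G\to G^*,\qquad\|\psi\|_{C^2(\bar\Theta^m)}\to0. \tag{C.3}
$$

**Step 2: individual items.** In Lemma A2(iii), take $s=\theta_j$ and $s'=\theta_j^*$. Replacing $\pi^*(\theta_j,\cdot)$ by $\pi_G(\theta_j,\cdot)$ costs at most $C\omega_2+o(1)|\delta_j|$, by (C.3). Moving the other items from their true to their fitted values costs at most $C\|\delta\|$. Hence

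$$
|\delta_j|\le C(\Delta_j+\omega_2). \tag{C.4}
$$

Since $\Delta_j$ is bounded, also $|\delta_j|^2\le C(\Delta_j+\omega_2^2)$.

**Step 3: rates.** Taylor's theorem gives

$$
|\pi_G(\theta_J)-\pi^*(\theta_J^*)-\rho_J|\le C\sum_{j\in J}\big(|\delta_j|^2+\|\psi\|_{C^1}|\delta_j|\big). \tag{C.5}
$$

Together with Step 2 and alignment, this yields $\varsigma\le C(\Delta+\omega_2^2)$.

Since $\omega_k\le C$, (C.1) gives $\omega_2\le C(\Delta+h+\omega_2^2)^{3/4}$. By (C.3), $\omega_2$ is small, so

$$
\omega_2\le C(\Delta+h)^{3/4}\le CL^{-3\alpha/2}.
$$

Now (C.2) gives either $\omega_2\le e^{-L}$ or $\omega_2\le CL^{\alpha-1}(\Delta+\omega_2^2)$. In the second case the quadratic term can be absorbed, so $\omega_2\le L^\alpha\Delta$ for large $L$. The bound for each item follows from (C.4). ∎

### C.3 Proof of Theorems 2 and 3

All bounds below hold simultaneously with probability tending to one. Put $\varrho=(N\wedge q)^{-1/4}$. We have $q\ge c(\log n)^{Ad}$ and $N\ge n^{c_0}$, and the exponents in $\Lambda$ do not depend on $A$. So for large $A$, we have $\Lambda\le q$ and $\Lambda\varrho\to0$. Write $\delta=\hat\theta-\theta^*$, and write $i\sim j$ when $j\in J_i$.

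**Step 0: the design graph.** Let $W_{jk}=N^{-1}\#\{i:j,k\in J_i\}$ for $j\ne k$, and let $W_{jj}=0$. By Bernstein's inequality, each item is answered at most $2N$ times, and

$$
\max_{j,k}NW_{jk}\le CD,\qquad D=N/q+\log n .
$$

The matrix $NW$ is a sum of independent matrices of norm at most $m$, whose second moments sum to a matrix of norm at most $m^2N$. The matrix Bernstein inequality (Tropp, 2012) therefore gives $\|W-\mathbb EW\|_{\rm op}\le C\sqrt{\log n/N}$. Hence

$$
W^\circ=W-\tfrac{m-1}{q-1}\mathbf 1\mathbf 1^\top\quad\text{satisfies}\quad\|W^\circ\|_{\rm op}\le q^{-c}.
$$

Fix $r$ with $cr\ge1/2$. Use the identity

$$
W^r=(W^\circ)^r+\sum_{l=0}^{r-1}W^{r-1-l}(W-W^\circ)(W^\circ)^l .
$$

The row sums of $W$ are bounded, and $\|x\|_\infty\le\sqrt q\,\|x\|$. So $\|W^rx\|_\infty\le C\|x\|$. Iterating $r$ times, we obtain for nonnegative $x$ and $a$ the implication

$$
x_j\le a+C(Wx)_j\ \text{ for all }j\quad\Longrightarrow\quad\max_jx_j\le C'(a+\|x\|). \tag{C.6}
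$$

**Step 1: the average error.** By Lemma A1(ii), the functions $(J,x)\mapsto\pi_G(x;\theta_J)$ have an $n^{-2}$-net of log-cardinality $Cq\log n$. For a fixed pair, Markov's inequality applied to the square root of the likelihood ratio gives

$$
\mathbb P\{\ell(\theta,G)\ge\ell(\theta^*,G^*)-1\}\le Ce^{-cn\Delta^2}.
$$

A union bound shows that the estimator has $\Delta^2\le C\log n/N$. Theorem 1 with $L=10\log n$ gives $\omega_2\le\Lambda N^{-1/2}$, and (C.3) holds.

**Step 2: the uniform error.** Let $\ell_j(t)$ be the log-likelihood as a function of item $j$, with everything else held at $(\hat\theta,\hat G)$. Let $\ell_j^*(t)$ be the same function with everything else held at the truth. The estimate $\hat\theta_j$ maximizes $\ell_j$ over the aligned parameter set. By Step 1 of Section C.2, that set contains a fixed neighbourhood of $\Omega$.

Lemma A2(iii) bounds the mean of $\ell_j^*(t)-\ell_j^*(\theta_j^*)$. Bernstein's inequality on a grid bounds the centred gradient. Uniformly in $j$ and $t\in\bar\Theta$, this gives

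$$
\ell_j^*(t)-\ell_j^*(\theta_j^*)\le\Lambda\sqrt N\,|t-\theta_j^*|-cN|t-\theta_j^*|^2 .
$$

Put $x_j=|\delta_j|$. On the segment from $\theta_j^*$ to $\hat\theta_j$, smoothness and (C.3) give

$$
|\nabla\ell_j-\nabla\ell_j^*|\le CN\{(Wx)_j+\omega_2+o(1)x_j\}.
$$

Since $\ell_j(\hat\theta_j)\ge\ell_j(\theta_j^*)$, we get $x_j\le\Lambda N^{-1/2}+C(Wx)_j$. By (C.6), $\max_j|\delta_j|\le\Lambda N^{-1/2}$.

Let $\tilde\delta_j=(N\mathcal I_j)^{-1}S_j$. Bernstein's inequality gives the same bound for $\tilde\delta$. Hence, for a nonrandom $\epsilon=\Lambda N^{-1/2}$, both $(\hat\theta,\hat G)$ and $(\theta^*+\tilde\delta,G^*)$ lie in

$$
\mathcal U=\{(\theta,G)\in\bar\Theta^q\times\bar{\mathcal G}:\ \max_j|\theta_j-\theta_j^*|+\|\psi\|_{C^2}\le\epsilon\}.
$$

**Step 3: comparison with the oracle.** For a pair in $\mathcal U$ with item errors $\delta$, put

$$
\xi(\delta,\psi)=\rho_J(X)/\pi^*(X;\theta_J^*).
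$$

This variable has mean zero and is $O(\epsilon)$. By (C.5), the log-likelihood ratio of one subject is $\xi+O(\epsilon^2)$. Its mean is $-\tfrac12\mathbb E\xi^2+O(\epsilon^3)$, because the likelihood ratio has mean one.

Apply Hoeffding's inequality to the $O(\epsilon^2)$ remainder over a net of log-cardinality $Cq\log n$. Its centred sum is at most $C\epsilon^2\sqrt{nq\log n}\le\Lambda qN^{-1/2}$. Apply it also to the part $\psi/\pi^*$ of $\xi$, over a net of log-cardinality $\Lambda$. That sum is at most $\Lambda\epsilon\sqrt n\le\Lambda\sqrt q$. Therefore, uniformly on $\mathcal U$,

$$
\ell(\theta,G)-\ell(\theta^*,G^*)=\sum_jS_j^\top\delta_j-\frac n2\,\mathbb E\xi(\delta,\psi)^2+O(\Lambda q\varrho^2). \tag{C.7}
$$

Here and below, the expectation is over a new subject.

Return to the estimator, and put $\zeta=\delta-\tilde\delta$. The pair $(\theta^*+\tilde\delta,G^*)$ is feasible in (2). Since $\xi$ is linear, (C.7) gives

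$$
\frac n2\,\mathbb E\xi(\zeta,\psi)^2\le\sum_jS_j^\top\zeta_j-n\,\mathbb E\{\xi(\tilde\delta,0)\xi(\zeta,\psi)\}+\Lambda q\varrho^2. \tag{C.8}
$$

Define $\mathcal I_{jk}=\mathbb E(s_{ij}s_{ik}^\top\mid j,k\in J_i)$ and $c_k(\psi)=\mathbb E(s_{ik}\psi/\pi^*\mid k\in J_i)$. The cross term in (C.8) equals

$$
N\sum_j\tilde\delta_j^\top\mathcal I_j\zeta_j+\frac{N(m-1)}{q-1}\sum_j\zeta_j^\top\sum_{k\ne j}\mathcal I_{jk}\tilde\delta_k+N\sum_kc_k(\psi)^\top\tilde\delta_k .
$$

The first sum cancels $\sum_jS_j^\top\zeta_j$.

For nonrandom vectors $c_k$, the quantity $N\sum_kc_k^\top\tilde\delta_k$ is a sum of $n$ independent centred terms, each bounded by $C\max_k|c_k|$. It is therefore at most $\Lambda\sqrt n\max_k|c_k|$, simultaneously over any family of log-cardinality $\Lambda$. Apply this to the rows of the $\mathcal I_{jk}$ and to a net for $\psi$. Since $|\zeta_j|$ and $|c_k(\psi)|$ are $O(\epsilon)$, the last two sums are at most $\Lambda\epsilon\sqrt n\le\Lambda\sqrt q$. Hence

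$$
\mathbb E\xi(\zeta,\psi)^2\le\Lambda\varrho^2/N .
$$

Alignment and the same concentration bound give

$$
\Big|q^{-1}\sum_jw_j\zeta_j^\top\Big|=\Big|q^{-1}\sum_jw_j\tilde\delta_j^\top\Big|\le\Lambda n^{-1/2}\le\Lambda\varrho N^{-1/2}.
$$

Since $\pi^*\le1$, applying (C.2) to $(\zeta,\psi)$ now yields

$$
\|\zeta\|+\|\psi\|_{C^2}\le\Lambda\varrho N^{-1/2}. \tag{C.9}
$$

**Step 4: the score equations.** Each $\hat\theta_j$ is an interior maximizer, so $\nabla\ell_j(\hat\theta_j)=0$. Let $H_{jk}$ be the $(j,k)$ block of the Hessian of $\ell(\theta,G^*)$ at $\theta^*$. The information identity and Bernstein's inequality give $H_{jj}=-N\mathcal I_j+O(\Lambda\sqrt N)$. For $k\ne j$, we have $|H_{jk}|\le CNW_{jk}$.

Expand the score equation about $\theta^*$. Replacing $\hat G$ by $G^*$ costs $O(N\|\psi\|_{C^2})$, and the Taylor remainder is $O(N\epsilon^2)$. By (C.9),

$$
N\mathcal I_j\zeta_j=\sum_{k\ne j}H_{jk}\tilde\delta_k+\sum_{k\ne j}H_{jk}\zeta_k+O(\Lambda\varrho\sqrt N). \tag{C.10}
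$$

To bound the first sum, condition on the design. Split $S_k=S_k'+S_k''$, where $S_k'$ comes from the subjects $i\sim j$.

The sum $S_k'$ has at most $CD$ bounded centred terms, so $|S_k'|\le\Lambda\sqrt D$. Since $\sum_{k\ne j}|H_{jk}|\le CN$, these parts contribute at most $\Lambda\sqrt D$.

Now condition also on the responses of the subjects $i\sim j$, which fixes every $H_{jk}$. The contribution of the $S_k''$ is a sum of independent centred terms, one for each remaining subject. Their squared bounds add up to at most

$$
CN^{-1}\sum_{k\ne j}|H_{jk}|^2\le CD .
$$

Hoeffding's inequality again gives $\Lambda\sqrt D$, uniformly in $j$.

Since $\sqrt D\le\Lambda\varrho\sqrt N$, (C.10) implies

$$
|\zeta_j|\le\Lambda\varrho N^{-1/2}+C\sum_kW_{jk}|\zeta_k| .
$$

Combining this with (C.6) and (C.9) proves (4).

**Step 5: conclusion.** Each $S_j$ is a sum of independent bounded centred vectors with total covariance $N\mathcal I_j$, and $N\to\infty$. The Lindeberg theorem gives the normal limit.

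We have $\mathbb E\|\tilde\delta\|^2=O(1/N)$, and Bernstein's inequality gives $\max_j|\tilde\delta_j|=O_p(\sqrt{\log q/N})$. With (4), these prove Theorem 2.

Finally, $\hat s_{ij}-s_{ij}=O(\epsilon)$ uniformly, and $N^{-1}\sum_{i\sim j}s_{ij}s_{ij}^\top-\mathcal I_j\to0$ uniformly by Bernstein's inequality. This justifies the estimated information matrix. ∎

### C.4 Proof of Corollaries 1 and 2

For Corollary 1, Hoeffding's inequality gives $\max_J|\hat P_J-\pi^*(\theta_J^*)|\le C\sqrt{\log n/n}$ with probability tending to one. The minimizer therefore has $\max_j\Delta_j\le C\sqrt{\log n/n}$. Apply Theorem 1 with $L=10\log n$.

For Corollary 2, weak convergence of $\hat G$ follows from (C.3) and Step 1 of Section C.3. For each response pattern $x$, the posterior mean of $f$ is a ratio of two integrals. Both are jointly continuous in the items and $G$ on the compact set $\bar\Theta^m\times\bar{\mathcal G}$, and the denominator is bounded away from zero. Uniform continuity and Theorem 2 give the claim. ∎

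### C.5 Proof of Proposition 1

We use a moment-matching construction like that of Cui and Xu (2026b). Let $f_\lambda$ be the vector consisting of $u$, $u^2$, and the functions $F(u)^aF(\lambda u)^b$ for nonnegative integers with $a+b\le m$. The law of the data and the normalization of $G$ depend only on $\int f_\lambda\,dG$.

At $\lambda=\sqrt2$, the coordinates have distinct orders of magnitude as $u\to-\infty$. They are therefore linearly independent, and by analyticity they are independent on the support of $G^*$. So $\Sigma_\lambda=\int f_\lambda f_\lambda^\top dG^*$ is invertible for $\lambda$ near $\sqrt2$. Define

$$
dG=\Big\{1+f_\lambda^\top\Sigma_\lambda^{-1}\int(f_{\sqrt2}-f_\lambda)\,dG^*\Big\}\,dG^* .
$$

The factor in braces tends to one uniformly on the support as $\lambda\to\sqrt2$, and $\int f_\lambda\,dG=\int f_{\sqrt2}\,dG^*$. Thus $G$ is a standardized probability measure that reproduces the law of the data. It belongs to $\mathcal G$ because $e^{\sqrt3/4}<2$. ∎
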